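\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1.22in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}

\title[A Short Proof for the Capillary $L_p$ Dual Minkowski Flow]{A Short Proof of Existence and Subconvergence for the Capillary $L_p$ Dual Minkowski Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Hu and Yang proved that, for acute contact angles and $pq\geq0$, the even normalized capillary $L_p$ dual Minkowski flow exists for all time and subconverges smoothly to a stationary solution. We give a shorter proof, valid for a larger set of exponents. The principal radii are bounded by means of the squared distance to a point far below the supporting hyperplane. This one function handles both the interior and the boundary, and no lower bound for the Gauss curvature is needed. The $C^0$ estimate follows from a single scale-invariant inequality.
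\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

A capillary hypersurface in the half-space $\overline{\bbR^{n+1}_+}=\{x_{n+1}\geq0\}$ meets the boundary hyperplane at a constant angle $\theta$. Mei, Wang and Weng \cite{MWW25a} posed the Minkowski problem for such hypersurfaces and solved it for $\theta\leq\pi/2$. Put $e=-E_{n+1}=(0,\dots,0,-1)$. If $\Sigma$ is a strictly convex capillary hypersurface with outer unit normal $\nu$, then $\widetilde\nu=\nu+\cos\theta\,e$ maps it diffeomorphically onto the cap
\[
\cC_\theta=\{\xi\in\overline{\bbR^{n+1}_+}:|\xi-\cos\theta\,e|=1\},
\]
so its support function $h$ can be viewed as a function on $\cC_\theta$. The capillary version of the $L_p$ dual Minkowski problem of \cite{HLYZ16,LYZ18} then reads
\begin{equation}\label{eq:target}
\left\{\begin{aligned}
\det(\nabla^2h+hI)&=fh^{p-1}\rho^{n+1-q} &&\text{in }\cC_\theta,\\
\nabla_\mu h&=\cot\theta\,h &&\text{on }\partial\cC_\theta.
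\end{aligned}\right.
\end{equation}
Here $f>0$ is given, $\rho=(h^2+|\nabla h|^2)^{1/2}$, and $\mu$ is the outer unit conormal of the cap.

Elliptic methods were applied to \eqref{eq:target} by Gao \cite{G26a} and by Hu, Hu and Yang \cite{HHY26a}. On the parabolic side, Chen, Huang and Zhao \cite{CHZ19} treated the even problem for closed hypersurfaces when $pq\geq0$. Capillary Gauss curvature flows were introduced in \cite{MWW25b}, and Hu, Hu and Ivaki \cite{HHI25} used them for the case $q=n+1$ of \eqref{eq:target}.

For general $p$ and $q$, let
\[
H_p[h]=\int_{\cC_\theta}fh^p\,d\xi,\qquad
Q_q[h]=\int_{\cC_\theta}\rho^{q-n-1}h\det(\nabla^2h+hI)\,d\xi,\qquad
\eta[h]=\frac{Q_q[h]}{H_p[h]}.
\]
Hu, Hu and Yang \cite{HHY26b} studied strictly convex capillary hypersurfaces $\Sigma_\tau=X(\mathcal M,\tau)$, with Gauss curvature $\cK$, that move by
\begin{equation}\label{eq:geometric-flow}
\left\{\begin{aligned}
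\partial_\tau X&=X-\eta[h(\cdot,\tau)]\,\frac{(f\circ\widetilde\nu)\,|X|^{n+1-q}(X\cdot\nu)^p\,\cK}{1+\cos\theta\,(\nu\cdot e)}\,\widetilde\nu &&\text{in }\mathcal M\times(0,T),\\
\widetilde\nu\cdot e&=0 &&\text{on }\partial\mathcal M\times(0,T).
\end{aligned}\right.
\end{equation}
As in their paper, starting from $\Sigma_0$ means that $h(\cdot,0)$ is the support function of $\Sigma_0$; the initial parametrization is left free. A function or a hypersurface is \emph{even} if it is invariant under $(x',x_{n+1})\mapsto(-x',x_{n+1})$. We assume that
\begin{equation}\label{eq:range}
p\geq0,\qquad\text{or}\qquad q\leq0,\qquad\text{or}\qquad p<0<q\ \text{ and }\ \frac1q-\frac1p>1.
\end{equation}
Every pair with $pq\geq0$ satisfies \eqref{eq:range}, and for these pairs the following statement is \cite[Theorem~1.1]{HHY26b}.

\begin{thm}\label{thm:main}
Let $n\geq2$ and $\theta\in(0,\frac\pi2)$, and assume \eqref{eq:range}. Suppose that $f\in C^\infty(\cC_\theta)$ is even and positive, and that $\Sigma_0$ is an even, smooth, strictly convex capillary hypersurface. Then \eqref{eq:geometric-flow} has an even, smooth, strictly convex solution $\Sigma_\tau$, $0<\tau<\infty$, starting from $\Sigma_0$. Along some sequence $\tau_j\to\infty$, it converges smoothly to an even, smooth, strictly convex capillary hypersurface whose support function $h>0$ solves
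\begin{equation}\label{eq:normalized-target}
\left\{\begin{aligned}
\det(\nabla^2h+hI)&=\eta[h]\,fh^{p-1}\rho^{n+1-q} &&\text{in }\cC_\theta,\\
\nabla_\mu h&=\cot\theta\,h &&\text{on }\partial\cC_\theta.
\end{aligned}\right.
\end{equation}
When $p\neq q$, the function $\eta[h]^{1/(p-q)}h$ is a solution of \eqref{eq:target}.
\end{thm}

The difficulty lies in the a priori estimates. Following \cite{HHI25}, the proof in \cite{HHY26b} uses the maximum principle three times: to bound $\cK$ above, to bound $\cK$ below, and to bound the sum $\sigma$ of the principal radii. The last step uses a test function from \cite{HHY26a} containing $|\nabla(h/\ell)|^2$, where $\ell$ is the support function of $\cC_\theta$. It needs a case analysis on the boundary and a cancellation of Hessian terms in the interior. Gao's theorem on dual Orlicz flows \cite[Theorem~1.1]{G26b}, which covers $pq>0$, is proved in the same three steps. Its test function is adapted from \cite{G26a}, where the $(n-1)$-th symmetric function of the radii is used in addition to $\sigma$.

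Our proof is simpler in three respects.

First, we use the squared distance $P=\frac12|X-Le|^2$ to a point far below the supporting hyperplane. Its evolution is read off from that of the position vector, and its conormal derivative is at most minus the principal radius in the conormal direction. A large multiple of $P$ therefore absorbs the unbounded terms produced by $\log\sigma$, in the interior and on the boundary alike.

Second, the lower bound for $\cK$ is no longer a step of the proof. In the evolution of the test function $\log\sigma+BP-Ah$, the terms that do not contain the speed have a nonpositive sum, and the speed factors out of the others.

Third, the $C^0$ estimate comes from one inequality: the entropy controls the ratio of the outer radius to the height. This replaces the doubling of the body and the compactness arguments of \cite{HHY26b}, and gives the range \eqref{eq:range} at no extra cost. That range is not optimal; for $q=n+1$, all $p>-n-1$ are covered in \cite{HHI25}, and see \cite{DL22} for closed hypersurfaces.

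The other ingredients are known. The monotone quantities, the rescaling and the final reparametrization are those of \cite{HHY26b}; see also \cite{CHZ19,HHI25}. The upper bound for $\cK$ is Tso's argument \cite{T85}, arranged so that $\eta$ is not differentiated. Our test function is of Pogorelov type \cite{P78}, and correcting such a function by a term built from the boundary condition, here $X\cdot e$, is in the spirit of Lions, Trudinger and Urbas \cite{LTU86}. We quote without proof only the basic properties of support functions and the standard parabolic theory in Theorem~\ref{thm:parabolic}.

Section~\ref{Sec2} contains the geometric facts we need, and Section~\ref{Sec3} the monotonicity formula. The estimates are proved in Section~\ref{Sec4}, and Theorem~\ref{thm:main} in Section~\ref{Sec5}.

\section{Preliminaries}\label{Sec2}

A strictly convex capillary hypersurface $\Sigma$ is understood to be smooth, compact and properly embedded, to have positive principal curvatures, and to bound a convex body together with a flat side in $\{x_{n+1}=0\}$. On $\cC_\theta$ write $\nu(\xi)=\xi-\cos\theta\,e$, so that $\nu_{n+1}\geq\cos\theta$. Subscripts $i,j,k$ refer to a local orthonormal frame $\{e_i\}$ of the round metric and denote covariant derivatives. We set
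\[
b=\nabla^2h+hI,\qquad (b^{ij})=b^{-1},\qquad \sigma=\tr b,\qquad F=\log\det b=-\log\cK.
\]
Strictly convex capillary hypersurfaces correspond to the smooth functions $h$ with $b>0$ on $\cC_\theta$ and $h_\mu=\cot\theta\,h$ on $\partial\cC_\theta$, through
\begin{equation}\label{eq:support}
h(\xi)=\max_{x\in\Sigma}x\cdot\nu(\xi),\qquad X:=\widetilde\nu^{-1}=\nabla h+h\nu;
\end{equation}
see \cite[Section~2]{MWWX25}. We call such a function \emph{admissible} if it is also positive. Note that $\rho=|X|$. The tensor $b_{ijk}=\nabla_kb_{ij}$ is totally symmetric, and
\begin{equation}\label{eq:structure}
X_i=b_{ik}e_k,\qquad X_{ij}=b_{ijk}e_k-b_{ij}\nu,\qquad
\Delta b_{ij}=\sigma_{ij}+nb_{ij}-\sigma\delta_{ij}.
\end{equation}
Along $\partial\cC_\theta$ we have $\mu\cdot e=\sin\theta$, and $\nabla_{e_\alpha}\mu=\cot\theta\,e_\alpha$ for $e_\alpha$ tangent to the boundary.

The next two inequalities involve no equation. The first is classical. The second rests on boundary identities used in \cite{MWW25b,HHI25}, and the sum of squares in its proof appears in \cite{MW26}.

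\begin{lemma}\label{lem:trace}
Let $h$ be admissible. Then
\begin{equation}\label{eq:trace-interior}
\Delta F\leq\sigma\,b^{ij}(\log\sigma)_{ij}\qquad\text{in }\cC_\theta.
\end{equation}
On $\partial\cC_\theta$, the conormal $\mu$ is an eigenvector of $b$, and
\begin{equation}\label{eq:trace-boundary}
\sigma_\mu\leq b_{\mu\mu}F_\mu.
\end{equation}
\end{lemma}

\begin{proof}
At a point where $b$ is diagonal, \eqref{eq:structure} gives
\[
\Delta F=b^{ij}\sigma_{ij}+n^2-\sigma\tr b^{-1}-\sum_{i,j,k}b^{ii}b^{jj}b_{ijk}^2.
\]
By the Cauchy--Schwarz inequality, $\sigma\tr b^{-1}\geq n^2$ and, for each $i$,
\[
\sum_{j,k}b^{jj}b_{ijk}^2\geq\sum_jb^{jj}b_{jji}^2\geq\frac{\sigma_i^2}{\sigma}.
\]
This proves \eqref{eq:trace-interior}.

A tangential derivative of $h_\mu=\cot\theta\,h$ gives $b_{\alpha\mu}=0$. A second one gives $b_{\alpha\alpha\mu}=\cot\theta\,(b_{\mu\mu}-b_{\alpha\alpha})$ for each $\alpha$. In a frame $e_1,\dots,e_{n-1},\mu$ that diagonalizes $b$, it follows that
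\[
\sigma_\mu-b_{\mu\mu}F_\mu
=\sum_{\alpha<n}b_{\alpha\alpha\mu}\Bigl(1-\frac{b_{\mu\mu}}{b_{\alpha\alpha}}\Bigr)
=-\cot\theta\sum_{\alpha<n}\frac{(b_{\mu\mu}-b_{\alpha\alpha})^2}{b_{\alpha\alpha}}\leq0.\qedhere
\]
\end{proof}

Now let $\Sigma$ be even, with height $a=\max_\Sigma x_{n+1}$ and outer radius $R=\max_\Sigma|x|$. Its highest point is unique, hence equal to $aE_{n+1}$. Choose a unit vector $w$ with $Rw\in\Sigma$. Testing \eqref{eq:support} with the points $aE_{n+1}$ and $R(\pm w',w_{n+1})$, and using $w_{n+1}\nu_{n+1}\geq0$, we get
\begin{equation}\label{eq:h-lower}
h\geq a\cos\theta,\qquad h\geq R\,|w\cdot\nu|.
\end{equation}
In particular, $h$ is admissible.

By symmetry, the origin is a relative interior point of the flat side. Since $X\cdot\nu>0$, the hypersurface is a smooth radial graph $\{r(v)v\}$ over the closure of the open upper hemisphere $\bbS^n_+$. The definitions of $R$ and $a$ give
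\begin{equation}\label{eq:r-upper}
r(v)\leq R,\qquad r(v)\leq a/v_{n+1}.
\end{equation}
The map $\xi\mapsto v=X/|X|$ has Jacobian $h\rho^{-n-1}\det b$. Consequently $Q_q[h]=\int_{\bbS^n_+}r^q\,dv$, and this map carries the probability measure
\begin{equation}\label{eq:m}
dm=Q_q^{-1}\rho^{q-n-1}h\det b\,d\xi
\end{equation}
to $Q_q^{-1}r^q\,dv$.

\section{Monotone Quantities}\label{Sec3}

The scalar form of \eqref{eq:geometric-flow} is
\begin{equation}\label{eq:scalar-flow}
\left\{\begin{aligned}
h_\tau&=h-S &&\text{in }\cC_\theta\times(0,T),\\
h_\mu&=\cot\theta\,h &&\text{on }\partial\cC_\theta\times(0,T),
\end{aligned}\right.
\end{equation}
where
\[
S=\eta[h]\,\cF[h],\qquad \cF[h]=\frac{fh^p\rho^{n+1-q}}{\det b}.
\]
In this section and the next, $h$ is a solution of \eqref{eq:scalar-flow} that is even and admissible at each time and smooth for $\tau>0$, with $h$, $\nabla h$ and $\nabla^2h$ continuous up to $\tau=0$.

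Let $\|h\|_{f,p}$ be the power mean of order $p$ of $h$ with respect to $f\,d\xi$, and let $\cN_q[h]$ be the power mean of order $q$ of $r$:
\[
\|h\|_{f,p}=\Bigl(\frac{H_p[h]}{\int_{\cC_\theta}f\,d\xi}\Bigr)^{1/p},\qquad
\cN_q[h]=\Bigl(\frac{Q_q[h]}{|\bbS^n_+|}\Bigr)^{1/q}.
\]
Means of order zero are geometric means. The entropy is
\[
\Phi[h]=\log\|h\|_{f,p}-\log\cN_q[h].
\]

\begin{prop}\label{prop:monotone}
Along \eqref{eq:scalar-flow}, the mean $\cN_q[h]$ is constant and
\begin{equation}\label{eq:dissipation}
\frac d{d\tau}\Phi[h]=-\int_{\cC_\theta}\Bigl(1-\frac Sh\Bigr)^2dm.
\end{equation}
\end{prop}

\begin{proof}
Put $z=S/h$, so that $\partial_\tau\log h=1-z$. By \eqref{eq:m}, $z\,dm=H_p^{-1}fh^p\,d\xi$ is also a probability measure. Thus $\int(1-z)\,dm=0$.

Suppose that $X(\xi,\tau_0)=r(v,\tau_0)v$. The inequality $r(v,\tau)\,v\cdot\nu(\xi)\leq h(\xi,\tau)$ holds for all $\tau$, with equality at $\tau_0$. Hence $\partial_\tau\log r(v,\tau_0)=\partial_\tau\log h(\xi,\tau_0)$. For all real $p$ and $q$ we obtain
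\begin{align*}
\frac d{d\tau}\log\cN_q&=\int(1-z)\,dm=0,\\
\frac d{d\tau}\log\|h\|_{f,p}&=\int(1-z)z\,dm=-\int(1-z)^2\,dm.\qedhere
\end{align*}
\end{proof}

\section{A Priori Estimates}\label{Sec4}

We work under the hypotheses of Theorem~\ref{thm:main}. The positive constants $c$ and $C$, and those implicit in $O(\cdot)$, depend only on $n,p,q,\theta,f$ and $\Sigma_0$. They do not depend on $T$.

\begin{lemma}\label{lem:C0}
There is $\delta=\delta(p,q)>0$ such that every even admissible function satisfies
\begin{equation}\label{eq:coercive}
\Phi[h]\geq\delta\log\frac Ra-C.
\end{equation}
Along \eqref{eq:scalar-flow},
\begin{equation}\label{eq:C0}
c\leq h\leq|X|\leq C,\qquad c\leq\eta\leq C.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:range}, there are $\beta,\gamma\in(0,1]$ with
\[
p\beta>-1,\qquad q\gamma<1,\qquad \delta:=\beta+\gamma-1>0.
\]
Indeed, take $\beta=1$ and $\gamma$ small if $p\geq0$, and $\gamma=1$ and $\beta$ small if $q\leq0$. Otherwise take them slightly below $\min\{1,-1/p\}$ and $\min\{1,1/q\}$. Weighted geometric means of the bounds in \eqref{eq:h-lower} and \eqref{eq:r-upper} give
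\[
h\geq\cos\theta\;a^{1-\beta}R^\beta|w\cdot\nu|^\beta,\qquad
r\leq a^\gamma R^{1-\gamma}v_{n+1}^{-\gamma}.
\]
Put $p'=\min\{p,-\frac12\}$ and $q'=\max\{q,\frac12\}$. For $s>-1$, the integral $\int_{\bbS^n}|w\cdot v|^s\,dv$ is finite and independent of the unit vector $w$. We use this with $s=p'\beta$ and $s=-q'\gamma$. Since power means increase with their order,
\[
\|h\|_{f,p}\geq\|h\|_{f,p'}\geq c\,a^{1-\beta}R^\beta,\qquad
\cN_q\leq\cN_{q'}\leq Ca^\gamma R^{1-\gamma}.
\]
Taking the quotient proves \eqref{eq:coercive}.

Along the flow $\Phi$ does not increase, so $R\leq Ca$. Moreover, $a\cos\theta\leq h\leq|X|\leq R$, so the constant $\cN_q$ lies between $a\cos\theta$ and $R$. Therefore $c\leq a\leq R\leq C$. This bounds $h$ and $|X|$ on both sides, and with them $H_p$, $Q_q=\int r^q\,dv$ and $\eta$.
\end{proof}

As in \cite{G26b}, we regard the weight in the speed as a function of the normal and the position. Write
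\[
S=\eta Z,\qquad Z=e^{\psi-F},\qquad \psi(\xi,\tau)=\Psi(\xi,X(\xi,\tau)),
\]
where
\[
\Psi(\xi,x)=\log f(\xi)+p\log(x\cdot\nu(\xi))+(n+1-q)\log|x|.
\]
By \eqref{eq:C0}, the function $\Psi$ and its first two derivatives are bounded at the points $(\xi,X(\xi,\tau))$. The curvature estimates use nothing else about $\Psi$. Let $V$ be the component of $D_x\Psi(\xi,X)$ tangent to $\cC_\theta$. Since $|X_i|\leq\sigma$ and $\Delta X=\nabla\sigma-\sigma\nu$, the chain rule gives
\begin{equation}\label{eq:psi}
\nabla\psi=bV+O(1),\qquad \Delta\psi=V\cdot\nabla\sigma+O(1+\sigma^2).
\end{equation}
Differentiating the boundary condition in time, we also find
\begin{equation}\label{eq:S-boundary}
Z_\mu/Z=S_\mu/S=\cot\theta\qquad\text{on }\partial\cC_\theta\times(0,T).
\end{equation}
Both curvature estimates use the operator
\[
\cL=\partial_\tau-Sb^{ij}\nabla_{ij}+S\,V\cdot\nabla.
\]

\begin{lemma}\label{lem:evolution}
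For $\tau>0$,
\begin{align}
\cL h&=h+Sh\tr b^{-1}+O(S),\label{eq:Lh}\\
\cL X&=X+O(S),\label{eq:LX}\\
Z^{-1}\cL Z&=S\tr b^{-1}+O(1+S),\label{eq:LZ}\\
\cL\log\sigma&\leq1+CS\sigma\qquad\text{wherever }\sigma\geq1.\label{eq:Lsigma}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{eq:Lh} follows from $b^{ij}h_{ij}=n-h\tr b^{-1}$. By \eqref{eq:support} and \eqref{eq:structure},
\[
X_\tau=X-\nabla S-S\nu,\qquad b^{ij}X_{ij}=\nabla F-n\nu,\qquad (V\cdot\nabla)X=bV.
\]
As $\nabla S=S(\nabla\psi-\nabla F)$, we get
\[
\cL X=X+S\bigl(bV-\nabla\psi+(n-1)\nu\bigr),
\]
and \eqref{eq:psi} yields \eqref{eq:LX}.

Next, $\partial_\tau b_{ij}=b_{ij}-S_{ij}-S\delta_{ij}$. Hence
\[
\frac{Z_\tau}Z=D_x\Psi\cdot X_\tau-b^{ij}\partial_\tau b_{ij}
=b^{ij}S_{ij}-V\cdot\nabla S+S\tr b^{-1}+O(1+S).
\]
This is \eqref{eq:LZ}, because $S/Z$ is constant in space.

Finally, $\Delta S\geq S\Delta\log S=S(\Delta\psi-\Delta F)$. With \eqref{eq:trace-interior} and \eqref{eq:psi}, this gives
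\[
\sigma_\tau=\sigma-\Delta S-nS
\leq\sigma+S\sigma\,b^{ij}(\log\sigma)_{ij}-S\,V\cdot\nabla\sigma+CS(1+\sigma^2).
\]
Dividing by $\sigma$ proves \eqref{eq:Lsigma}.
\end{proof}

In the next two proofs we maximize a function over $\cC_\theta\times[0,T_0]$, with $T_0<T$ arbitrary. A maximum at $\tau=0$ is bounded in terms of $\Sigma_0$, so we assume that it occurs at a positive time.

\begin{lemma}\label{lem:K}
Along \eqref{eq:scalar-flow}, $\cK\leq C$.
\end{lemma}

\begin{proof}
By \eqref{eq:C0}, we can fix $\varepsilon>0$ with $h\geq2\varepsilon$, and both $S$ and $Z/(h-\varepsilon)$ lie between $c\cK$ and $C\cK$. On the boundary, \eqref{eq:S-boundary} gives
\[
\nabla_\mu\log\frac Z{h-\varepsilon}=-\frac{\varepsilon\cot\theta}{h-\varepsilon}<0.
\]
So the maximum $M$ of $Z/(h-\varepsilon)$ is attained in the interior of the cap. At that point $Z-M(h-\varepsilon)$ is also maximal, whence $\cL Z\geq M\cL h$. By \eqref{eq:Lh} and \eqref{eq:LZ},
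\[
0\leq\frac{\cL Z}Z-\frac{\cL h}{h-\varepsilon}
\leq C(1+S)-\frac{\varepsilon}{h-\varepsilon}\,S\tr b^{-1}.
\]
Since $\tr b^{-1}\geq n\cK^{1/n}$, we get $\cK^{1+1/n}\leq C(1+\cK)$ there. Thus $M\leq C$.
\end{proof}

We come to the main estimate.

\begin{lemma}\label{lem:C2}
Along \eqref{eq:scalar-flow}, $cI\leq b\leq CI$.
\end{lemma}

\begin{proof}
By \eqref{eq:C0}, we can fix $L>0$ so large that
\[
(X-Le)\cdot\mu=\cot\theta\,h-L\sin\theta\leq-1\qquad\text{on }\partial\cC_\theta.
\]
Let $P=\frac12|X-Le|^2$, a bounded function. We have $b^{ij}X_i\cdot X_j=\sigma$, and $X_\mu=b_{\mu\mu}\mu$ on the boundary. Together with \eqref{eq:LX}, this gives
\begin{equation}\label{eq:P}
\cL P\leq C_1(1+S)-S\sigma,\qquad P_\mu\leq-b_{\mu\mu}
\end{equation}
for a constant $C_1$. By \eqref{eq:S-boundary} and \eqref{eq:psi}, $F_\mu=\psi_\mu-\cot\theta\leq C(1+\sigma)$. After enlarging $C_1$, we therefore obtain from \eqref{eq:Lsigma} and \eqref{eq:trace-boundary} that
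\begin{equation}\label{eq:logsigma}
\cL\log\sigma\leq1+C_1S\sigma,\qquad (\log\sigma)_\mu\leq C_1b_{\mu\mu}
\end{equation}
wherever $\sigma\geq1$, and from \eqref{eq:Lh} that $\cL h\geq h-C_1S$.

Put $B=C_1+1$, and use \eqref{eq:C0} to fix $A>0$ with $Ah\geq1+BC_1$. Consider a maximum point of
\[
W=\log\sigma+BP-Ah.
\]
Since $BP-Ah$ is bounded, a bound for $\sigma$ at this point gives one everywhere. We may assume that $\sigma\geq1$ there. The point is not on $\partial\cC_\theta$, because \eqref{eq:P} and \eqref{eq:logsigma} would give
\[
W_\mu\leq-b_{\mu\mu}-A\cot\theta\,h<0.
\]
It is therefore an interior point, where
\[
0\leq\cL W\leq(1+BC_1-Ah)+S\bigl(C_1(A+B)-\sigma\bigr).
\]
The first bracket is nonpositive and $S>0$, so $\sigma\leq C_1(A+B)$ at this point.

Hence $b\leq CI$ on $\cC_\theta\times[0,T)$. As $\det b\geq c$ by Lemma~\ref{lem:K}, we also have $b\geq cI$.
\end{proof}

\section{Long-Time Existence and Convergence}\label{Sec5}

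We use the same general theory as \cite{HHY26b}, for problems of the form
\begin{equation}\label{eq:general}
u_t=G(\xi,u,\nabla u,\nabla^2u)\quad\text{in }\cC_\theta,\qquad
u_\mu=\cot\theta\,u\quad\text{on }\partial\cC_\theta.
\end{equation}
Part (i) below is the local existence theorem given by the Schauder theory for oblique problems \cite[Theorem~5.18]{Lie96}. Part (ii) is the Evans--Krylov estimate up to a boundary with an oblique condition (\cite[Section~6]{D88}, \cite[Chapter~XIV]{Lie96}), followed by Schauder estimates. These Euclidean results apply because the cap lies in a single chart.

\begin{thm}\label{thm:parabolic}
Let $G$ be smooth on an open set $\cU$ of $2$-jets over $\cC_\theta$, with $(\partial G/\partial u_{ij})$ positive definite.

\textup{(i)} Suppose that $u_0$ is smooth, satisfies the boundary condition, and has its $2$-jets in $\cU$. Then, for a short time and some $\alpha\in(0,1)$, problem \eqref{eq:general} has a unique solution of class $C^{2+\alpha,1+\alpha/2}$ with initial value $u_0$. Solutions of this class are smooth for $t>0$.

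\textup{(ii)} Suppose that $\cU$ is convex and $G$ is concave in the Hessian variable. If the $2$-jets of a solution on $\cC_\theta\times[0,t_0]$, $t_0>0$, stay in a compact set $\cU'\subset\cU$, then $\|u(\cdot,t_0)\|_{C^k}\leq C(n,\theta,G,\cU',t_0,k)$ for every $k$.
\end{thm}

Both parts apply to $G=-\cF$ on $\cU=\{u>0,\ \nabla^2u+uI>0\}$. Indeed, $\partial G/\partial u_{ij}=\cF b^{ij}$, and $1/\det b=\exp(-\log\det b)$ is convex on positive definite matrices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: The scalar flow exists for all time.}
The functionals $\eta$ and $\cF$ are homogeneous of degrees $q-p$ and $p+1-q$, so their product has degree one. For any $\tau_0\geq0$, the invertible substitution
\begin{equation}\label{eq:rescale}
u=e^{\tau_0-\tau}h,\qquad \frac{dt}{d\tau}=\eta[u],\qquad t(\tau_0)=0,
\end{equation}
therefore turns \eqref{eq:scalar-flow} into \eqref{eq:general} with $G=-\cF$. The support function of $\Sigma_0$ is admissible by \eqref{eq:h-lower}. Theorem~\ref{thm:parabolic}(i) now gives an admissible solution of \eqref{eq:scalar-flow} on a maximal interval $[0,T)$. By uniqueness it is even, so Section~\ref{Sec4} applies.

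Fix $\tau_1\in(0,T)$, and apply \eqref{eq:rescale} on any interval $[\tau_0,\tau_0+\tau_1]\subset[0,T)$. By Lemmas~\ref{lem:C0} and~\ref{lem:C2}, the $2$-jets of $u$ lie in a compact subset of $\cU$, and the length of the $t$-interval has a positive lower bound. Neither depends on $\tau_0$. Theorem~\ref{thm:parabolic}(ii) yields
\begin{equation}\label{eq:higher}
\sup_{\tau_1\leq\tau<T}\|h(\cdot,\tau)\|_{C^k(\cC_\theta)}<\infty\qquad\text{for every }k.
\end{equation}
By the equation, the same holds for $h_\tau$. If $T$ were finite, $h(\cdot,\tau)$ would converge smoothly to an admissible function as $\tau\to T$, and Theorem~\ref{thm:parabolic}(i) would continue the solution past $T$. Hence $T=\infty$.

\emph{Step 2: The hypersurfaces move by \eqref{eq:geometric-flow}.}
The function $\ell=1+\cos\theta\,(\nu\cdot e)$ is positive and satisfies $\nabla\ell+\ell\nu=\widetilde\nu$, with $\ell_\mu=\cot\theta\,\ell$ on the boundary. By \eqref{eq:S-boundary}, $(S/\ell)_\mu=0$. Since $\mu$ is an eigenvector of $b$, the vector field $Y=\ell\,b^{-1}\nabla(S/\ell)$ is tangent to $\partial\cC_\theta$. It thus generates diffeomorphisms $\varphi(\cdot,\tau)$ of $\mathcal M=\cC_\theta$ for $0<\tau<\infty$, with $\varphi(\cdot,1)$ the identity. For $X=\nabla h+h\nu$ we have
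\[
X_\tau+dX(Y)=X-\nabla S-S\nu+\ell\,\nabla\frac S\ell=X-\frac S\ell\,\widetilde\nu.
\]
So $X(\varphi(\cdot,\tau),\tau)$ solves \eqref{eq:geometric-flow}.

\emph{Step 3: Convergence.}
By \eqref{eq:coercive} and $R\geq a$, the entropy is bounded below. The integral in \eqref{eq:dissipation} therefore tends to zero along some sequence $\tau_j\to\infty$. By \eqref{eq:higher}, we may assume that $h(\cdot,\tau_j)$ converges smoothly to an even function $h_\infty$, which is admissible by Lemmas~\ref{lem:C0} and~\ref{lem:C2}. By \eqref{eq:support}, the hypersurfaces $\Sigma_{\tau_j}$ converge smoothly as well.

The integral in \eqref{eq:dissipation} depends continuously on the admissible function $h$ in the $C^2$ norm, so it vanishes at $h_\infty$. Since $dm$ has positive density, $h_\infty=\eta[h_\infty]\cF[h_\infty]$, which is \eqref{eq:normalized-target}. Finally, for $\lambda>0$ the function $\lambda h_\infty$ satisfies the same equation with the constant $\lambda^{q-p}\eta[h_\infty]$. If $p\neq q$, the choice $\lambda=\eta[h_\infty]^{1/(p-q)}$ gives \eqref{eq:target}.
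\end{proof}

\end{document}
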